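\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Bo}{\mathbf{B}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\Ma}[1]{\mathbf{M}_{#1}}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
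\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{Minimal rank and approximate $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kitaev says that a finite-dimensional algebra obeying the $C^*$ axioms up to $\eps$ is $O(\eps)$-isomorphic to a $C^*$ algebra, uniformly in the dimension. We give a short, elementary proof. Approximate minimal projections are found by minimizing an approximate rank. Each of them defines an approximate representation, and a suitable direct sum of these representations is the required isomorphism. The argument needs no approximate unitary group, algebraic topology, or cohomological correction of homomorphisms. It also gives the version of the theorem with matrix norms, which is the one used for quantum channels.
\end{abstract}

\tableofcontents

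\paragraph*{Notation.} We write $X^\dag$ for the adjoint, $I$ for the unit of an algebra, and $1$ for an identity operator. Left and right multiplication by $X$ are denoted by $\La_X$ and $\Ra_X$. Inner products are linear in the second variable, $\Bo(\calH)$ is the algebra of operators on a Hilbert space $\calH$, and $\Ma{n}=\Bo(\CC^n)$.

\section{Motivation: Which proof of the structure theorem tolerates errors?}\label{sec_motivation}

A finite-dimensional $C^*$ algebra is a direct sum of matrix algebras. Kitaev~\cite{Kit} discovered that this fact is stable: if the axioms hold with a small error, then so does the conclusion, however large the dimension. He used this to factor almost-idempotent quantum channels into a decoding and an encoding. Ranard, Walter, and Witteveen~\cite{RWW} then applied the theorem to approximate quantum cellular automata. They sketch Kitaev's argument and announce a forthcoming algorithmic version of the result. The only complete proof known to us is the original one, which occupies Sections~3--9 of~\cite{Kit}.

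To find a simpler proof, we start from a different argument for exact algebras. It is modeled on the minimal-rank proofs of Burnside's theorem~\cite{HaRo,LoRo}. Let $\pi$ be a representation, possibly zero, of a finite-dimensional $C^*$ algebra $\calA$, and suppose that $\pi$ is not faithful. Among the nonzero Hermitian elements of its kernel, choose $P$ so that $\La_P$ has the least rank. If $ZP\ne0$, then $(ZP)(ZP)^\dag$ is one of the competitors. Hence $\La_{ZP}=\La_Z\La_P$ has the same rank as $\La_P$, and therefore the same kernel. In other words,
\begin{equation}\label{exact}
ZPD=0\quad\Longrightarrow\quad ZP=0\ \text{ or }\ PD=0.
\end{equation}
Now let $H$ be a nonzero Hermitian element of the form $XP$. The operator $\La_H$ is not nilpotent, so $HD=\lambda D$ for some $D\ne0$ and $\lambda\ne0$. Then $PD\ne0$ but $(PX-\lambda I)PD=0$, and \eqref{exact} gives $PH=\lambda P$. It follows that $P$ is proportional to a projection $Q$ with $Q\calA Q=\CC Q$. The left ideal $\calA Q$ is a Hilbert space carrying a new representation, which we add to $\pi$. Starting from $\pi=0$ and repeating this step, we reach a faithful representation $\calA\to\bigoplus_j\Bo(\calA Q_j)$. It is onto because its image contains all elements of rank one.

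We will see that this proof still works in the presence of errors, once the rank is suitably interpreted and the last sentence is replaced with a short induction.

\section{The main theorem and the plan of the proof}

The following notions are those of~\cite[Definitions~2.1 and~2.2]{Kit}.

\begin{Definition}
Let $\calA$ be a complex Banach space with a bilinear product, a conjugate linear isometric involution obeying $(XY)^\dag=Y^\dag X^\dag$, and a distinguished element $I=I^\dag$. It is an \emph{$\eps$-$C^*$ algebra} if, for all $X,Y,Z\in\calA$,
\begin{gather}
\|XY\|\le(1+\eps)\|X\|\|Y\|,\qquad \|X^\dag X\|\ge(1-\eps)\|X\|^2,\label{ax_norm}\\
\|(XY)Z-X(YZ)\|\le\eps\|X\|\|Y\|\|Z\|,\label{ax_assoc}\\
\|IX-X\|\le\eps\|X\|,\qquad \|XI-X\|\le\eps\|X\|,\qquad \bigl|\|I\|-1\bigr|\le\eps.
\end{gather}
A linear map $v$ between such algebras is a \emph{$\delta$-homomorphism} if
\[
v(X^\dag)=v(X)^\dag,\qquad \|v(I)-I\|\le\delta,\qquad
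\|v(XY)-v(X)v(Y)\|\le\delta\|X\|\|Y\|.
\]
It is a \emph{$\delta$-isomorphism} if, moreover, it is bijective and $\bigl|\|v(X)\|-\|X\|\bigr|\le\delta\|X\|$ for all $X$.
\end{Definition}

\begin{Theorem}[{Kitaev~\cite[Theorem~2.3]{Kit}}]\label{th_main}
There are absolute constants $\eps_0,c>0$ with the following property. If $\calA$ is a finite-dimensional $\eps$-$C^*$ algebra and $\eps\le\eps_0$, then there exist a $C^*$ algebra $\calB$ and a map $\pi\colon\calA\to\calB$ such that both $\pi$ and $\pi^{-1}$ are $c\eps$-isomorphisms.
\end{Theorem}

The proof in~\cite{Kit} has three large components. First, a nontrivial projection is found by constructing a manifold of approximate unitaries and applying the Lefschetz--Hopf theorem together with Hopf's theorem on the cohomology of H-spaces. Second, a map $\calB\to\calA$ is assembled by merging and extending maps into corners of $\calA$. Third, that map is corrected after each step by Johnson's cohomological method~\cite{Joh} (see also~\cite{Koc} for nonassociative targets).

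We replace the first component with the minimal-rank argument (Proposition~\ref{prop_exist}). The other two are avoided by working in the opposite direction, from $\calA$ to $\calB$. The error of a direct sum of representations is the maximum of the individual errors, so nothing accumulates and nothing has to be corrected. Surjectivity comes from a lemma about ordinary matrices (Lemma~\ref{lem_onto}).

Those two statements are the new ingredients. We retain from~\cite{Kit} the Hilbert space attached to a one-dimensional projection, the symmetrized action on it, and the use of the $C^*$ property to improve norm bounds. Everything that is borrowed is proved here.

\paragraph*{Conventions.} For $\eps=0$ there is nothing to prove. From now on, $\calA$ is a finite-dimensional $\eps$-$C^*$ algebra, $\eps>0$ is sufficiently small, and
\begin{equation}
\tau=\eps^{1/7},\qquad \kappa=\tau^6,\qquad\text{so that}\quad \eps=\tau\kappa\ll\kappa.
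\end{equation}
The symbol $O(t)$ denotes a number, element, or operator of norm at most a constant times $t$. These constants, and the required smallness of $\eps$, depend only on the constants in the hypotheses of the statement being proved, never on $\calA$. We abbreviate $X=Y+O(\eps)$ to $X\approx Y$. By \eqref{ax_assoc}, moving the brackets in a product of a bounded number of factors of norm $O(1)$ changes it by $O(\eps)$; we omit brackets when this error is allowed.

A \emph{$\delta$-representation} of $\calA$ is a $\delta$-homomorphism of norm at most $1+\delta$ from $\calA$ to a $C^*$ algebra, which may be zero. A finite direct sum of $\delta$-representations is a $\delta$-representation.

\section{Two estimates that improve themselves}

The first estimate is a variant of~\cite[Proposition~8.1]{Kit}.

\begin{Lemma}\label{lem_lower}
Let $\pi$ be an $O(\eps)$-representation of $\calA$ such that $\|\pi(X)\|\ge\kappa\|X\|$ for all Hermitian $X$. Then $\|\pi(X)\|\ge(1-O(\eps))\|X\|$ for all $X\in\calA$.
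\end{Lemma}

\begin{proof}
Let $a\ge\kappa$ be the infimum of $\|\pi(X)\|$ over Hermitian $X$ of norm $1$. For every $X$ of norm $1$,
\begin{equation}\label{lower}
\|\pi(X)\|^2=\|\pi(X)^\dag\pi(X)\|\ge\|\pi(X^\dag X)\|-O(\eps)\ge a-O(\eps).
\end{equation}
Thus $a^2\ge a-O(\eps)$, that is, $a\ge1-O(\eps/a)$. Since $\eps/a\le\tau$, we get $a\ge1/2$, and then the same inequality gives $a\ge1-O(\eps)$. Substitute this in \eqref{lower}.
\end{proof}

The second estimate lets us approximate a sum of many rank-one operators without adding up the errors. As in~\cite{Kit}, we alternate a small step with an error reduction, but here the object being improved is a single number.

\begin{Lemma}\label{lem_onto}
Let $\calB=\bigoplus_j\Bo(\calH_j)$ act on the finite-dimensional Hilbert space $\bigoplus_j\calH_j$. Let $\calS\subseteq\calB$ be a linear subspace, and suppose that for some $\delta\le1/108$,
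\[
\dist(XY,\calS)\le\delta\|X\|\|Y\|\quad(X,Y\in\calS),\qquad
\dist(X,\calS)\le\delta\|X\|\quad(X\in\calB,\ \rank X=1).
\]
Then $\calS=\calB$.
\end{Lemma}

\begin{proof}
Put $d_k=\sup\{\dist(X,\calS):X\in\calB,\ \|X\|\le1,\ \rank X\le k\}$, so that $d_0=0$ and $d_k\le1$. Splitting off one term of a blockwise singular value decomposition gives
\begin{equation}\label{step}
d_k\le d_{k-1}+\delta.
\end{equation}
Next, let $\|X\|\le1$ and $\rank X\le k$. Then $X=X\Pi$ for a projection $\Pi\in\calB$ of rank at most $k$. Write $X=X'+F$ and $\Pi=\Pi'+G$ with $X',\Pi'\in\calS$ and $\|F\|,\|G\|\le d_k$. We have
\[
X=X'\Pi'+XG+F\Pi-FG.
\]
The first term is within $4\delta$ of $\calS$. The second and third have rank at most $k$ and norm at most $d_k$, so each is within $d_k^2$ of $\calS$. The last has norm at most $d_k^2$. Therefore,
\begin{equation}\label{reduce}
d_k\le4\delta+3d_k^2.
\end{equation}
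If $d_{k-1}\le5\delta$, then $d_k\le6\delta$ by \eqref{step}, and so $d_k\le4\delta+108\delta^2\le5\delta$ by \eqref{reduce}. Thus $d_k\le5\delta$ for all $k$. The quotient map $\calB\to\calB/\calS$ has norm less than $1$, which is possible only if $\calB/\calS=0$.
\end{proof}

\section{Representations associated with minimal projections}

We use a short name for approximate minimal projections.

\begin{Definition}
A \emph{$\delta$-atom} is a Hermitian element $Q\in\calA$ of norm $1$ such that
\[
\|Q^2-Q\|\le\delta,\qquad \dist\bigl(Q(XQ),\CC Q\bigr)\le\delta\|X\|\quad(X\in\calA).
\]
\end{Definition}

It will be enough to find rather inaccurate atoms, because they can be sharpened by the familiar iteration $p\mapsto3p^2-2p^3$.

\begin{Lemma}\label{lem_sharp}
There is an absolute constant $c_0$ such that every $O(\tau)$-atom is within distance $O(\tau)$ of a $c_0\eps$-atom.
\end{Lemma}

\begin{proof}
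For a Hermitian $P$ with $\|P\|\le2$, put $\Delta=P^2-P$ and $P'=P+\Delta-P\Delta-\Delta P$. Then $P'$ is Hermitian and $\|P'-P\|\le6\|\Delta\|$. In an associative algebra, $P'=3P^2-2P^3$ and $(P')^2-P'=4\Delta^3-3\Delta^2$. In $\calA$, these identities hold up to $O(\eps)$, so
\[
\|(P')^2-P'\|\le b\,(\|\Delta\|^2+\eps)
\]
with an absolute constant $b$. Hence the step $P\mapsto P'$ at least halves $\|\Delta\|$ whenever $4b\eps\le\|\Delta\|\le1/(4b)$. Start from the given atom and iterate until $\|\Delta\|\le4b\eps$. The displacements are dominated by a geometric series with sum $O(\tau)$, so all iterates have norm $1+O(\tau)\le2$. The final $P$ satisfies $\|P\|^2\approx\|P^2\|\approx\|P\|$, whence $\|P\|\approx1$. Thus $Q=P/\|P\|$ is $O(\tau)$-close to the given atom, and $Q^2\approx Q$.

Let $T(X)=Q(XQ)$ and $d=\sup_{\|X\|\le1}\dist(T(X),\CC Q)$. Comparison with the given atom shows that $d=O(\tau)\le1/2$. For $\|X\|\le1$, write $T(X)=\lambda Q+Y$ with $\|Y\|\le d$; then $\lambda=O(1)$ and
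\[
T(X)\approx T(T(X))\approx\lambda Q+T(Y).
\]
Since $\dist(T(Y),\CC Q)\le d^2$, we obtain $d\le d^2+O(\eps)$, and hence $d=O(\eps)$. All the $O(\eps)$ constants in this proof are absolute.
\end{proof}

The next construction adapts Lemma~7.2 of~\cite{Kit} and the discussion that follows it.

\begin{Lemma}\label{lem_rep}
For each $c_0\eps$-atom $Q$, there are a subspace $\calH_Q\subseteq\calA$, an inner product on it, and an $O(\eps)$-representation $\pi_Q\colon\calA\to\Bo(\calH_Q)$ such that, for all $X,Y\in\calH_Q$ and $Z\in\calA$ of norm $O(1)$,
\begin{gather}
XQ\approx X,\qquad \braket{X}{X}=(1+O(\eps))\|X\|^2,\label{rep_space}\\
\pi_Q(XY^\dag)\approx X\braket{Y}{\cdot\,},\label{rep_rank1}\\
\|\pi_Q(Z)\|\approx\sup\bigl\{\|ZVQ\|:V\in\calA,\ \|V\|\le1\bigr\}.\label{rep_norm}
\end{gather}
\end{Lemma}

\begin{proof}
By homogeneity, all variables may be assumed to have norm $O(1)$. The operator $R=\Ra_Q$ on $\calA$ satisfies $R^2\approx R$. Since $(2R-1)^2=1+4(R^2-R)$, the binomial series defines an exactly idempotent operator
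\begin{equation}\label{idempotent}
E=\tfrac12\Bigl(1+(2R-1)\bigl(1+4(R^2-R)\bigr)^{-1/2}\Bigr)\approx R.
\end{equation}
Let $\calH_Q$ be its image. Then $XQ\approx E(X)=X$ for $X\in\calH_Q$.

By the Hahn--Banach theorem, there is a linear functional $f$ on $\calA$ with $\|f\|=f(Q)=1$. Averaging it with $X\mapsto\overline{f(X^\dag)}$, we arrange that $f(X^\dag)=\overline{f(X)}$. Then $\braket{X}{Y}=f(X^\dag Y)$ is a Hermitian form. For $X,Y\in\calH_Q$, we have $X^\dag Y\approx QX^\dag YQ\approx\lambda Q$ for some $\lambda$, because $Q$ is an atom. Applying $f$ identifies $\lambda$ up to $O(\eps)$:
\begin{equation}\label{inner}
X^\dag Y\approx\braket{X}{Y}\,Q\qquad(X,Y\in\calH_Q).
\end{equation}
Together with \eqref{ax_norm}, this gives $|\braket{X}{X}|=(1+O(\eps))\|X\|^2$. Thus the real function $\braket{X}{X}$ has no zeros on the connected set $\calH_Q\setminus\{0\}$. It is positive at $X=E(Q)\approx Q$, and hence everywhere on that set. We have proved \eqref{rep_space}.

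Define $\rho(Z)\in\Bo(\calH_Q)$ by $\rho(Z)X=E(ZX)$. Since $E(ZX)\approx ZXQ\approx ZX$, we have
\[
\braket{X}{\rho(Z)Y}\approx f(X^\dag ZY)\approx\braket{\rho(Z^\dag)X}{Y}.
\]
Therefore, the linear map $\pi_Q(Z)=\frac12\bigl(\rho(Z)+\rho(Z^\dag)^\dag\bigr)$, which preserves the involution exactly, satisfies
\begin{equation}\label{action}
\pi_Q(Z)X\approx ZX\qquad(Z\in\calA,\ X\in\calH_Q).
\end{equation}
By \eqref{action}, \eqref{rep_space}, and the axioms of $\calA$, it is an $O(\eps)$-representation.

For $X,Y,W\in\calH_Q$, we have $\pi_Q(XY^\dag)W\approx X(Y^\dag W)\approx\braket{Y}{W}XQ\approx\braket{Y}{W}X$, which is \eqref{rep_rank1}. Finally, $\pi_Q(Z)X\approx ZXQ$ for $X\in\calH_Q$, while for $V\in\calA$ we have $ZVQ\approx\pi_Q(Z)E(V)$ and $\|E(V)\|\le(1+O(\eps))\|V\|$. These are the two inequalities in \eqref{rep_norm}.
\end{proof}

\section{The existence of a minimal projection}

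We now make the argument of Section~\ref{sec_motivation} quantitative. Define the \emph{approximate rank} $r(X)$ of $X\in\calA$ as the largest dimension of a subspace $\calV\subseteq\calA$ such that
\begin{equation}
\|XV\|\ge\kappa\|V\|\qquad(V\in\calV).
\end{equation}
(In the language of~\cite{Pie}, it counts the Bernstein numbers of $\La_X$ that are at least $\kappa$.) The danger of such a definition is that every estimate loses something against the threshold $\kappa$. The $C^*$ property compensates for these losses by turning $\kappa$ into the much larger number $\sqrt\kappa$; see \eqref{gain}.

\begin{Proposition}\label{prop_exist}
Let $\pi$ be an $O(\eps)$-representation of $\calA$. If the set
\begin{equation}\label{K}
\calK=\bigl\{P\in\calA:\ P^\dag=P,\ \|P\|=1,\ \|\pi(P)\|\le\kappa\bigr\}
\end{equation}
is nonempty, then it contains an $O(\tau)$-atom.
\end{Proposition}

\begin{proof}
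Choose $P\in\calK$ with the least $r(P)$. We show that $P$ or $-P$ is an $O(\tau)$-atom.

\medskip\noindent\textbf{Step 1: An approximate version of \eqref{exact}.} We claim that for $\|Z\|=O(1)$ and $\|D\|=1$,
\begin{equation}\label{nozero}
ZPD=O(\kappa)\quad\Longrightarrow\quad\|ZP\|\,\|PD\|=O(\sqrt\kappa).
\end{equation}
Put $t=\|ZP\|$. Since $\|PD\|\le2$, we may assume that $t\ge C\sqrt\kappa$ for a large constant $C$. Let
\[
Y=ZP/t,\qquad P'=YY^\dag/\|YY^\dag\|\approx YY^\dag.
\]
We have $\pi(ZP)\approx\pi(Z)\pi(P)=O(\kappa)$, and therefore $\|\pi(P')\|\le O(\kappa^2/t^2)+O(\eps)\le\kappa$ if $C$ is large enough. Thus $P'\in\calK$. By the choice of $P$, there is a subspace $\calV$ of dimension $r(P)$ on which $\|P'V\|\ge\kappa\|V\|$.

Let $V\in\calV$ and $W=Y^\dag V$. Since $YW=P'V+O(\eps)\|V\|$ and $\eps\ll\kappa$,
\begin{equation}\label{YW}
\|YW\|\ge\tfrac12\kappa\|V\|.
\end{equation}
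In particular, the subspace $\calW=Y^\dag\calV$ has dimension $r(P)$. Furthermore,
\[
W^\dag W=(V^\dag Y)W=V^\dag(YW)+O(\eps)\|V\|^2,
\]
and the error term is $O(\tau)\|V\|\|YW\|$ by \eqref{YW}. So \eqref{ax_norm} gives $\|W\|^2\le2\|V\|\|YW\|$. Using \eqref{YW} once more, we get
\begin{equation}\label{gain}
\|YW\|\ge\tfrac12\sqrt\kappa\,\|W\|\qquad(W\in\calW).
\end{equation}

There exist $W\in\calW$ and $\mu\in\CC$ such that
\begin{equation}\label{small}
\|W\|+|\mu|=1,\qquad\|P(W+\mu D)\|\le\kappa.
\end{equation}
Indeed, if $D\in\calW$, we can make $W+\mu D=0$. Otherwise, $\calW+\CC D$ has dimension greater than $r(P)$, so it contains some $U$ with $\|PU\|<\kappa\|U\|$, and we rescale $U$.

Multiplying $P(W+\mu D)$ by $Z$ on the left and using $ZPD=O(\kappa)$, we find that $t\|YW\|=O(\kappa)$. Hence $t\|W\|=O(\sqrt\kappa)$ by \eqref{gain}. On the other hand, \eqref{small} implies that
\[
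\|PD\|=|\mu|\,\|PD\|+\|W\|\,\|PD\|\le\kappa+\|PW\|+2\|W\|\le\kappa+4\|W\|.
\]
Thus $t\|PD\|=O(\sqrt\kappa)$, as claimed.

\medskip\noindent\textbf{Step 2: An eigenvalue argument.} We claim that if $H$ is Hermitian and $H\approx XP$ with $\|X\|=O(1)$, then
\begin{equation}\label{scalar}
PH=\lambda P+O(\tau)\qquad\text{for some }\lambda\in\CC.
\end{equation}
Suppose first that $\|HD-\lambda D\|\le\kappa$ for some $D$ of norm $1$ and some $\lambda$ with $|\lambda|\ge\tau^2$. Then $\lambda=O(1)$, and the element $Z=PX-\lambda I$ satisfies
\[
ZP\approx PH-\lambda P,\qquad ZPD\approx P(HD-\lambda D)=O(\kappa).
\]
Also, $\tau^2\le\|HD\|+\kappa\le O(1)\|PD\|+O(\kappa)$, so $\|PD\|$ is at least a positive constant times $\tau^2$. By \eqref{nozero}, $\|ZP\|=O(\sqrt\kappa/\tau^2)=O(\tau)$, which is \eqref{scalar}.

If there are no such $D$ and $\lambda$, then for every $|\lambda|\ge\tau^2$, the operator $\lambda-\La_H$ on the finite-dimensional space $\calA$ has an inverse of norm at most $1/\kappa$. Cauchy's formula gives
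\[
\|\La_H^4\|=\biggl\|\frac1{2\pi i}\oint_{|\lambda|=\tau^2}\lambda^4(\lambda-\La_H)^{-1}\,d\lambda\biggr\|\le\frac{\tau^{10}}{\kappa}=\tau^4.
\]
But $\La_H^4(I)\approx(H^2)^2$, and the last element has norm at least $(1-\eps)^3\|H\|^4$. Hence $\|H\|=O(\tau)$, and \eqref{scalar} holds with $\lambda=0$.

\medskip\noindent\textbf{Step 3: Conclusion.} Taking $H=P$ and $X=I$ in Step~2, we get $P^2=\lambda P+O(\tau)$. Passing to Hermitian parts, we may assume that $\lambda$ is real. Since $\|P^2\|\approx1$, it follows that $\lambda=\pm1+O(\tau)$. The element $-P$ is also a minimizer of $r$ on $\calK$, so we may assume that $P^2=P+O(\tau)$.

Now let $V$ be Hermitian with $\|V\|\le1$. Then $H=\frac12\bigl(P(VP)+(PV)P\bigr)$ is Hermitian and $H\approx(PV)P$. By Step~2,
\[
P(VP)=PH+O(\tau)=\lambda P+O(\tau)
\]
for some $\lambda$. An arbitrary $V$ of norm at most $1$ equals $V_1+iV_2$ with $V_1,V_2$ Hermitian of norm at most $1$. Thus $P$ is an $O(\tau)$-atom.
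\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

\noindent\textbf{Stage 1: The choice of $\pi$.} Consider sequences $Q_1,\dots,Q_m$ of $c_0\eps$-atoms, including the empty one, such that the representations $\pi_j=\pi_{Q_j}$ of Lemma~\ref{lem_rep} satisfy
\begin{equation}\label{separated}
\|\pi_j(Q_k)\|\le1/2\qquad(j<k).
\end{equation}
By \eqref{rep_norm}, $\|\pi_j(Q_j)\|\approx1$. Since $\|\pi_j\|\le1+O(\eps)$, the terms of such a sequence are at mutual distances at least $1/3$. They lie on the compact unit sphere of $\calA$, so there is a longest sequence. Fix one and put
\[
\calB=\bigoplus_{j=1}^m\Bo(\calH_{Q_j}),\qquad\pi=\bigoplus_{j=1}^m\pi_j\colon\calA\to\calB.
\]
This is an $O(\eps)$-representation, with a constant that does not depend on $m$.

\medskip\noindent\textbf{Stage 2: $\pi$ almost preserves the norm.} Suppose that the set \eqref{K} is nonempty. Then Proposition~\ref{prop_exist} and Lemma~\ref{lem_sharp} provide a $c_0\eps$-atom $Q$ with $\|\pi(Q)\|\le\kappa+O(\tau)\le1/2$. It could be appended to our sequence, which is impossible. So the set is empty, and Lemma~\ref{lem_lower} gives
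\begin{equation}\label{isometric}
\|\pi(X)\|=(1+O(\eps))\|X\|\qquad(X\in\calA).
\end{equation}

\medskip\noindent\textbf{Stage 3: $\pi$ is onto.} Put $s_{jk}=\|\pi_j(Q_k)\|$. Since $\pi_j(Q_k)\approx\pi_j(Q_k)^2$, we have $s_{jk}\le s_{jk}^2+O(\eps)$. So \eqref{separated} improves to $s_{jk}=O(\eps)$ for $j<k$. By \eqref{rep_norm} and the isometry of the involution,
\[
s_{jk}\approx\sup_{\|V\|\le1}\|Q_kVQ_j\|\approx\sup_{\|V\|\le1}\|Q_jV^\dag Q_k\|\approx s_{kj}.
\]
Hence $\pi_j(Q_k)\approx0$ for all $j\ne k$.

An element of $\calB$ of rank one and norm $1$ lies in a single summand, say the $k$th. It has the form $X\braket{Y}{\cdot\,}$ for unit vectors $X,Y\in\calH_{Q_k}$. By \eqref{rep_rank1} and \eqref{rep_space},
\[
\pi_k(XY^\dag)\approx X\braket{Y}{\cdot\,},\qquad
\pi_j(XY^\dag)\approx\pi_j(X)\,\pi_j(Q_k)\,\pi_j(Y^\dag)\approx0\quad(j\ne k).
\]
The norm on $\calB$ is the maximum over the summands, so this element is within $O(\eps)$ of the subspace $\calS=\pi(\calA)$. Moreover, by \eqref{isometric},
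\[
\dist\bigl(\pi(X)\pi(Y),\calS\bigr)\le\|\pi(X)\pi(Y)-\pi(XY)\|\le O(\eps)\|\pi(X)\|\|\pi(Y)\|\qquad(X,Y\in\calA).
\]
Lemma~\ref{lem_onto} now shows that $\calS=\calB$.

Thus $\pi$ is an $O(\eps)$-isomorphism. So is $v=\pi^{-1}$: apply \eqref{isometric} to the elements $v(X)$, $v(I)-I$, and $v(XY)-v(X)v(Y)$. This proves Theorem~\ref{th_main}.\qed

\section{Extension to matrix norms}

The application to quantum channels in~\cite{Kit} requires bounds for all tensor extensions $1_{\Ma{n}}\otimes\pi$. The map constructed above already satisfies them.

Following~\cite[Section~10]{Kit}, call $\calA$ an \emph{extended} $\eps$-$C^*$ algebra if each space $\Ma{n}\otimes\calA$, with the matrix product, the matrix adjoint, and the unit $I_n\otimes I$, has a norm making it an $\eps$-$C^*$ algebra, and these norms obey the operator space axioms:
\[
\|\alpha X\beta\|\le\|\alpha\|\|X\|\|\beta\|,\qquad\|X\oplus Y\|=\max\{\|X\|,\|Y\|\}.
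\]
Here $\alpha$ and $\beta$ are rectangular scalar matrices. In particular, passing to a submatrix does not increase the norm, and padding with zeros does not change it.

\begin{Theorem}[{Kitaev~\cite[Theorem~10.5]{Kit}}]
If $\calA$ is a finite-dimensional extended $\eps$-$C^*$ algebra and $\pi$ is the map from Section~\ref{sec_proof}, then $1_{\Ma{n}}\otimes\pi$ and its inverse are $O(\eps)$-isomorphisms, uniformly in $n$.
\end{Theorem}

\begin{proof}
Fix $Q=Q_j$ and use the notation from the proof of Lemma~\ref{lem_rep}; again, all variables have norm $O(1)$. The element $\hat Q=I_n\otimes Q$ has norm $1$ and satisfies $\hat Q^2\approx\hat Q$. Formula \eqref{idempotent} applied to $\Ra_{\hat Q}=1_{\Ma{n}}\otimes\Ra_Q$ gives $1_{\Ma{n}}\otimes E\approx\Ra_{\hat Q}$.

Identify the Hilbert space $\calH_Q^n$ with the matrices over $\calH_Q$ that vanish outside the first column. For two such matrices $X,Y$, we have $X\hat Q\approx X$ and $X^\dag Y\approx\hat QX^\dag Y\hat Q$. The matrix $X^\dag Y$ vanishes except for its $(1,1)$ entry $S$, and $f(S)$ is the inner product of $X$ and $Y$ in $\calH_Q^n$. Hence $S\approx QSQ\approx\braket{X}{Y}Q$, so that $\braket{X}{X}=(1+O(\eps))\|X\|^2$.

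The map $\hat\rho=1_{\Ma{n}}\otimes\rho$ satisfies $\hat\rho(Z)X=(1_{\Ma{n}}\otimes E)(ZX)\approx ZX$. Therefore,
\[
\braket{X}{\hat\rho(Z)Y}\approx f\bigl([X^\dag ZY]_{11}\bigr)\approx\braket{\hat\rho(Z^\dag)X}{Y}.
\]
Thus $(1_{\Ma{n}}\otimes\pi_Q)(Z)=\frac12\bigl(\hat\rho(Z)+\hat\rho(Z^\dag)^\dag\bigr)$ obeys \eqref{action} on $\calH_Q^n$. It follows that $1_{\Ma{n}}\otimes\pi_Q$, and hence $1_{\Ma{n}}\otimes\pi$, is an $O(\eps)$-representation, uniformly in $n$.

The map $1_{\Ma{n}}\otimes\pi$ is bijective because $\pi$ is. For the lower bound on norms, we use the doubling argument of~\cite[Proposition~10.3]{Kit}. Suppose that $1_{\Ma{n}}\otimes\pi$ is bounded below by $1/2$, as is the case for $n=1$. One of the four $n\times n$ blocks of any $X\in\Ma{2n}\otimes\calA$ has norm at least $\|X\|/4$, so $1_{\Ma{2n}}\otimes\pi$ is bounded below by $1/8$. Lemma~\ref{lem_lower} improves this to $1-O(\eps)\ge1/2$, with a constant independent of $n$. Induction covers all powers of two, and padding with zeros covers the other $n$. The inverse maps are treated as at the end of Section~\ref{sec_proof}.
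\end{proof}

\end{document}
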